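\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Entire solutions of fractional monostable equations]{A Liouville theorem for entire solutions of fractional monostable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entire solutions $0\le u\le1$ of
$$\partial_tu+(-\Delta)^su=f(u)\quad\mbox{in }\R^n\times\R,$$
where $0<s<1$ and $f$ is a monostable reaction that behaves like $u^p$ near $0$. In the range $1\le p\le1+\frac{2s}n$, where no nontrivial solution dies out, we prove that all entire solutions are independent of $x$ if and only if $(2s-1)p<2s$. For these reactions this proves a conjecture of Garnier, Hamel and Roques, in every dimension and without their monotonicity assumption.

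The main case is the weak Allee effect $p>1$, where linearization at $0$ gives no information. We first classify the ancient solutions of the fractional Fujita equation with a source, by means of a monotone quotient built from the log-semiconvexity constant. We then combine this with the averaging effect of the fractional Laplacian to obtain gradient estimates far beyond the diffusive scale, which allow us to slide in time.

Mathematics Subject Classification (2020): 35R11; 35K57; 35B08; 35B53.

Keywords: entire solutions; Liouville theorem; weak Allee effect; accelerating fronts; averaging effects; sliding method.
\end{abstract}

\maketitle

\section{Introduction}

Monostable reaction-diffusion equations have served as models of biological invasion since the work of Fisher and of Kolmogorov, Petrovskii and Piskunov in 1937. Their long-time behavior is described by the entire solutions, those defined for all positive and negative times. With classical diffusion there are many of them. Besides the traveling waves \cite{AW}, Hamel and Nadirashvili \cite{HN} constructed an infinite-dimensional family for concave reactions.

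This paper concerns the equation with long-range dispersal
\begin{equation}\label{eq}
\partial_tu+(-\Delta)^su=f(u),\qquad 0\le u\le1,\qquad\mbox{in }\R^n\times\R,
\end{equation}
where $n\ge1$, $0<s<1$ and
$$(-\Delta)^su(x)=c_{n,s}\,P.V.\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy .$$
Throughout, we assume that for some $p\ge1$, $a>0$ and $\delta\in(0,\frac12)$:
\begin{itemize}
\item[(F1)] $f\in C^1([0,1])$, $f(0)=f(1)=0$, $f>0$ in $(0,1)$, and $f$ is nonincreasing on $[1-\delta,1]$;
\item[(F2)] $f'(w)/w^{p-1}\to pa$ as $w\to0^+$. If $p>1$, then moreover $f\in C^2((0,1])$ and $f$ is convex on $[0,\delta]$.
\end{itemize}
The model case is $f(u)=u^p(1-u)$. When $p>1$, the growth rate per individual vanishes at low density, which is called a weak Allee effect. After rescaling $x$ and $t$ we may take $a=1$.

The Cauchy problem for this equation has been studied extensively. For $p=1$, Cabr\'e and Roquejoffre \cite{CR} proved that invasion is exponentially fast and that there are no planar traveling waves. For $p>1$, Gui and Huan \cite{GH} showed, under some further hypotheses on $f$, that traveling waves exist exactly when $(2s-1)p\ge2s$. In the opposite case fronts accelerate, and their position is of order $t^{p/(2s(p-1))}$; see \cite{CGZ,ZZ,BCL}, and \cite{AC} for integrable kernels. A second threshold is the Fujita exponent $1+\frac{2s}n$ found by Sugitani \cite{Su}. It decides whether every nontrivial solution invades, a property known as the hair-trigger effect (see also \cite{Al}).

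Much less is known about entire solutions. Garnier, Hamel and Roques \cite{GHR} considered $n=1$ and assumed that every nontrivial solution of the Cauchy problem invades with infinite speed. They proved that there is no transition front, that is, no front-like entire solution of bounded width. In \cite[Section 3]{GHR} they conjectured that, under the same hypothesis, every entire solution which is monotone in $x$ is independent of $x$. In the same direction, Roquejoffre and Tarfulea \cite{RT} proved that the gradient tends to zero as $t\to+\infty$ for KPP reactions and rapidly decaying initial data. We know of no earlier classification of the entire solutions for any $p>1$.

A heuristic computation shows the difficulty. For $p>1$ put
$$\beta:=\frac1{p-1},\qquad \gamma:=\frac{p}{2s(p-1)}=\frac{\beta+1}{2s},$$
so that $(2s-1)p<2s$ means $\gamma>1$. At a long time $\tau$ before the invasion, the solution of $U'=f(U)$ has size $\tau^{-\beta}$ and derivative of size $\tau^{-\beta-1}$. To compare a solution of \eqref{eq} with its translates, one wants $|\nabla u|\ll\partial_tu$ at such times. Parabolic scaling suggests only $|\nabla u|\lesssim\tau^{-\beta-1/(2s)}$, which is too weak for $s\ge\frac12$, and it gives no sign for $\partial_tu$. Moreover the rescaled equation is still nonlinear, and the distant invaded region survives in it as a source term.

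We now fix the notation. We write $\HH:=\partial_t+(-\Delta)^s$, and $P_tg=G_t*g$ for the semigroup generated by $-(-\Delta)^s$. A solution of $\HH w=F$ is a continuous function, bounded on compact time intervals, such that
\begin{equation}\label{duh}
w(t)=P_hw(t-h)+\int_0^hP_\sigma F(t-\sigma)\,d\sigma\qquad(h>0).
\end{equation}
For a solution $0<u<1$ of \eqref{eq}, the \emph{arrival time} and the time left before arrival are
$$T(x):=\inf\{t\mid u(x,t)\ge\tfrac12\},\qquad\tau=\tau(x,t):=T(x)-t .$$

Our first result treats the rescaled equation.

\begin{theorem}\label{TA}{\rm(Ancient solutions of the Fujita equation with a source)}
Let $1<p\le1+\frac{2s}n$ and $0\le S\in L^\infty_{\rm loc}(-\infty,0)$. Let $v\ge0$ solve
$$\HH v=v^p+S(t)\quad\mbox{in }\R^n\times(-\infty,0),$$
and suppose that $v$ is bounded on $\R^n\times(-\infty,t]$ for each $t<0$. Then $v$ is independent of $x$, and $v\le\beta^\beta|t|^{-\beta}$.
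\end{theorem}

For $s=1$ and $S=0$, theorems of this kind are due to Giga and Kohn \cite{GK} and to Merle and Zaag \cite{MZ}, and they rest on a weighted energy. Deng, Sire, Wei and Wu \cite{DSWW} obtained results of Giga--Kohn type for $s=\frac12$ and a restricted range of $p$. Sire, Wei, Wu and Ye \cite{SWWY} treated $(\partial_t-\Delta)^s$, and noted that their method has no evident counterpart for $\partial_t+(-\Delta)^s$. We use no energy. If $K(t)\geq0$ is the least constant such that $D^2\log v(\cdot,t)\ge-K(t)$, we show that $K(t)/\|v(t)\|_\infty^{p-1}$ is nonincreasing. The argument is related to Hamilton's matrix Harnack estimate \cite{Ha} and to the Li--Yau inequality of Weber and Zacher \cite{WZ} for the linear fractional heat equation.

The second result supplies the estimates that scaling misses.

\begin{theorem}\label{TB}{\rm(Estimates before the arrival time)}
Let $1<p\le1+\frac{2s}n$ and $\gamma>1$, and let $0<u<1$ solve \eqref{eq}. Then $T$ is finite, and there are positive constants $c,C,\tau_0$ such that, wherever $\tau\ge\tau_0$,
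$$c\,\tau^{-\beta}\le u\le C\tau^{-\beta},\qquad|\nabla\log u|\le C\tau^{-\gamma},\qquad\partial_t\log u\ge c\,\tau^{-1}.$$
\end{theorem}

The proof uses the averaging effect, in the terminology of Chen and Ma \cite{CM}: positivity on one region gives a definite lower bound on any other. It forces the invaded region to lie at distance at least $c\tau^\gamma$, far beyond the diffusive length $\tau^{1/(2s)}$. We show that $u$ is regular on this larger scale. The estimate is proved first for second differences, which by scaling already decay fast enough in the past, and then for first differences.

These two theorems lead to our main result.

\begin{theorem}\label{TC}{\rm(Classification of entire solutions)}
Assume {\rm(F1)} and {\rm(F2)}.
\begin{itemize}
\item[(i)] If $1\le p\le1+\frac{2s}n$ and $(2s-1)p<2s$, then every solution of \eqref{eq} is independent of $x$. Thus it is $0$, or $1$, or a time translate of the increasing solution of $U'=f(U)$.
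\item[(ii)] If $(2s-1)p\ge2s$, then \eqref{eq} has a solution which depends on $x$.
\end{itemize}
\end{theorem}

Part (ii) is essentially contained in \cite{GH}. We include a short proof under our hypotheses.

\begin{corollary}\label{CD}{\rm(Flattening)}
Under the hypotheses of Theorem \ref{TC}(i), let $u$ solve the Cauchy problem with any uniformly continuous datum $0\le u_0\le1$. Then, for every $R>0$,
$$\sup_{|x-y|\le R}|u(x,t)-u(y,t)|+\|\partial_tu(t)-f(u(t))\|_\infty\to0\quad\mbox{as }t\to+\infty .$$
\end{corollary}

\begin{remark}
The range in (i) covers every reaction satisfying (F1) and (F2) for which the hypothesis of \cite{GHR} holds. Indeed, if $p>1+\frac{2s}n$, there are decaying supersolutions $b(t)G_{t+1}$ with $b$ small and bounded. If $(2s-1)p\ge2s$, Lemma \ref{bar} shows that the speed is finite. For $n\ge2$, the condition $(2s-1)p<2s$ follows from $p\le1+\frac{2s}n$. We do not treat reactions without power behavior at $0$.
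\end{remark}

\begin{remark}
Some upper bound on $p$ is needed in (i), even for $s\le\frac12$. If $n>2s$, $p=\frac{n+2s}{n-2s}$ and $f(u)=u^p$ near $0$, then the standard bubbles of small height are steady states. We do not know the optimal bound.
\end{remark}

Section \ref{S2} proves Theorem \ref{TA}. Section \ref{S3} studies the arrival time, and Section \ref{S4} proves Theorem \ref{TB}. Theorem \ref{TC} and its corollary are proved in Section \ref{S5}. The Appendix collects the linear facts and the barrier that are used throughout.

\section{Ancient solutions of the Fujita equation}\label{S2}

From now on, $c$ and $C$ are positive constants that may change from line to line. For a positive continuous function $g$ and $z\ne0$, set
$$\kappa_z[g](x):=\frac1{|z|^2}\log\frac{g(x)^2}{g(x+z)g(x-z)},\qquad K_z[g]:=\sup_x(\kappa_z[g])_+,\qquad K[g]:=\sup_zK_z[g].$$
Thus $K[g]$ is the least $K\ge0$ for which $\log g+\frac K2|x|^2$ is convex. Also $K_z[g^p]=pK_z[g]$.

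Suppose that $g=\int g_\omega\,d\omega$ is a superposition of positive functions with $K_z[g_\omega]\le k_\omega$. By the Cauchy--Schwarz inequality,
$$\sqrt{g(x+z)g(x-z)}\ge\int g_\omega(x)e^{-k_\omega|z|^2/2}\,d\omega,$$
and then Jensen's inequality gives
\begin{equation}\label{mix}
\kappa_z[g](x)\le\frac1{g(x)}\int k_\omega\,g_\omega(x)\,d\omega .
\end{equation}
Together with \eqref{ker}, this yields
\begin{equation}\label{mix2}
K_z[P_hg]\le K_z[g],\qquad K[P_hg]\le K[G_h]\le Ch^{-1/s}.
\end{equation}

The first lemma compares the decay of $K$ with the decay of the height. For $N>0$ and $\zeta\ge0$ let
$$\Theta_N(\zeta):=\frac1{\Gamma(N)}\int_0^\infty\lambda^{N-1}e^{-\lambda-\zeta\lambda^s}\,d\lambda .$$

\begin{lemma}\label{gauss}
Let $g>0$ be bounded with $K:=K[g]<\infty$. Put $b=2K$ and $N=\frac n2$. Then for all $h>0$,
$$P_hg\ge\Theta_N(hb^s)\,g,\qquad K[P_hg]\le K\,\frac{\Theta_{N+1}(hb^s)}{\Theta_N(hb^s)}\le K .$$
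\end{lemma}

\begin{proof}
By subordination, $P_hg=\int_0^\infty g_r\,\eta_h(dr)$. Here $g_r=e^{r\Delta}g$, and $\eta_h$ is the probability measure with Laplace transform $e^{-h\lambda^s}$. In particular $\int(1+br)^{-N}\eta_h(dr)=\Theta_N(hb^s)$.

Let $Z$ be a standard Gaussian vector and $\rho^2=2r/(1+br)$. The functions $\Lambda_x(y):=e^{K|y|^2/2}g(x+y)$ are log-convex. Completing the square in two ways gives
$$(1+br)^Ng_r(x)=\mathbb E\,\Lambda_x(\rho Z)=e^{-\frac{K|x|^2}{2(1+br)}}\,\mathbb E\,\Lambda_0\Big(\frac x{1+br}+\rho Z\Big).$$
Since $\Lambda_x$ is convex and $\rho$ increases with $r$, the first identity shows that $F(r):=(1+br)^Ng_r(x)$ is nondecreasing, with $F(0)=g(x)$. This proves the lower bound on $P_hg$.

The second identity shows that $K[g_r]\le K/(1+br)$. Put $d\nu=(1+br)^{-N}d\eta_h$. By \eqref{mix}, and by Chebyshev's inequality for the oppositely monotone functions $F$ and $(1+br)^{-1}$,
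$$\kappa_z[P_hg](x)\le K\,\frac{\int(1+br)^{-1}F\,d\nu}{\int F\,d\nu}\le K\,\frac{\int(1+br)^{-1}d\nu}{\int d\nu}=K\,\frac{\Theta_{N+1}(hb^s)}{\Theta_N(hb^s)}.\qedhere$$
\end{proof}

With $c_N:=\Gamma(N+s)/\Gamma(N)$ and $N=\frac n2$, we have $c_{N+1}=(1+\frac{2s}n)c_N$. Hence, as $\zeta\to0$,
\begin{equation}\label{exp}
\Theta_N(\zeta)=1-c_N\zeta+O(\zeta^2),\qquad\frac{\Theta_{N+1}(\zeta)}{\Theta_N(\zeta)}=1-\frac{2s}nc_N\zeta+O(\zeta^2).
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{TA}]
If $v$ vanishes at a point, then by \eqref{duh} it vanishes identically at earlier times, and by uniqueness it is independent of $x$ afterwards. So assume $v>0$, and put
$$M(t):=\|v(t)\|_\infty,\qquad V:=M^{p-1},\qquad\overline V(t):=\sup_{t'\le t}V(t'),\qquad K(t):=K[v(t)].$$
Since $P_\sigma v(t-\sigma)\le v(t)$, we have
\begin{equation}\label{wt}
\int_0^hP_\sigma v^p(t-\sigma)\,d\sigma\le h\Big(\sup_{[t-h,t]}V\Big)v(t).
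\end{equation}

\noindent\textbf{Step 1.} We show that
\begin{equation}\label{apr}
K(t)\le C\,\overline V(t)^{1/s}.
\end{equation}
Fix $t_0<0$ and $z\neq0$, and write $\overline V=\overline V(t_0)$. For $t\le t_0$, the function $w=P_1v(t-1)+\int_{t-1}^tS$ satisfies $w\le v(t)\le e^{\overline V}w$ by comparison, and $K[w]\le C$ by \eqref{mix} and \eqref{mix2}. Hence
$$k:=\sup_{t\le t_0}K_z[v(t)]\le C+2\overline V|z|^{-2}<\infty .$$
Now apply \eqref{mix} to the superposition \eqref{duh}, in which the source contributes a constant function. By \eqref{mix2} and \eqref{wt}, $k\le Ch^{-1/s}+ph\overline Vk$. The choice $h=1/(2p\overline V)$ gives \eqref{apr}.

\smallskip\noindent\textbf{Step 2.} We show that $K/V$ is nonincreasing. Put $Y:=c_N(2K)^s$. The error terms below are uniform for $t$ in a compact interval, since $K$ is locally bounded.

By Jensen's inequality, $v(t+h)\ge P_hv(t)+h(P_hv(t))^p$. Lemma \ref{gauss} and \eqref{exp} then give
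\begin{equation}\label{Mlow}
M(t+h)\ge M(t)\big[1+h(V(t)-Y(t))+O(h^2)\big].
\end{equation}
Also $M(t+h)\le M(t)+O(h)$, so $M$ is locally Lipschitz.

Let $K^*$ and $V^*$ be the suprema of $K$ and $V$ on $[t,t+h]$. From \eqref{mix}, \eqref{mix2} and \eqref{wt} we get $K^*\le K(t)+phV^*K^*$. Hence $K^*=K(t)(1+O(h))$. By Lemma \ref{gauss},
$$K[P_hv(t)]\le K',\qquad K'=K(t)\big[1-\tfrac{2s}nhY(t)+O(h^2)\big]\le K(t).$$
In the superposition \eqref{duh} for $v(t+h)$, the reaction term has relative weight at most $hV^*$. So \eqref{mix} gives
$$K(t+h)\le K'+hV^*(pK^*-K')=K(t)\Big[1+h\Big((p-1)V(t)-\frac{2s}nY(t)\Big)+O(h^2)\Big].$$
Dividing by the $(p-1)$-th power of \eqref{Mlow}, we obtain
$$\frac KV(t+h)\le\frac KV(t)\Big[1+h\Big(p-1-\frac{2s}n\Big)Y(t)+O(h^2)\Big]\le\frac KV(t)\,(1+Ch^2).$$
Iterating over finer and finer partitions proves the claim.

\smallskip\noindent\textbf{Step 3.} We claim that $M(t)\to0$ as $t\to-\infty$. Otherwise $v(x_j,t_j)\ge c$ for some $x_j$ and some $t_j\to-\infty$. Since $K(t_j)$ and $M(t_j)$ are bounded, the definition of $K$ gives $v(x_j+z,t_j)\ge ce^{-C|z|^2}$, with constants independent of $j$. By Sugitani's theorem \cite{Su}, for $1<p\le1+\frac{2s}n$ every solution of $\HH w=w^p$ with a nontrivial nonnegative datum blows up in finite time. Comparison gives a contradiction for large $j$.

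Consequently there are $t_j\to-\infty$ with $V(t_j)=\overline V(t_j)$. By \eqref{apr} and $s<1$,
$$K(t_j)/V(t_j)\le CV(t_j)^{\frac1s-1}\to0 .$$
By Step 2, $K\equiv0$. Thus $\log v(\cdot,t)$ is convex and bounded above, hence constant. Finally, $v'\ge v^p$ on $(-\infty,0)$ gives $v\le\beta^\beta|t|^{-\beta}$.
\end{proof}

\section{Averaging effects and the arrival time}\label{S3}

Let $u$ solve \eqref{eq} with $1\le p\le1+\frac{2s}n$. By Lemma \ref{har}, either $u\equiv0$, or $u\equiv1$, or $0<u<1$. We assume the last alternative.

Lemmas \ref{avg}--\ref{arr} use (F2) only through the bound $f(w)\ge c_\theta w^p$ on $[0,\theta]$, for $\theta<1$. When $p=1$, we read them with $p$ replaced by $1+\frac{2s}n$. Fix a radially nonincreasing $\varphi\in C_c^\infty(\R^n)$ with $\varphi=1$ on $B_{1/2}$ and $\{\varphi>0\}=B_1$.

We start with a scale-invariant form of the averaging effect of \cite{CM}, for the ordinary time derivative.

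\begin{lemma}\label{avg}
If $u(\cdot,t)\ge\ell$ on $B_r(x_0)$, then for all $x\in\R^n$ and $h>0$,
$$u(x,t+h)\ge c\,\ell\,h\,r^n\big(h^{\frac1{2s}}+r+|x-x_0|\big)^{-n-2s}.$$
\end{lemma}

\begin{proof}
This follows from $u(t+h)\ge P_hu(t)$ and \eqref{ker}.
\end{proof}

Next comes a quantitative hair-trigger effect. The logarithmic gain in its proof is the classical one for the critical Fujita exponent, as in \cite{Su}.

\begin{lemma}\label{hair}
For $\theta\in[\frac12,1)$ and $\eps>0$ there is $C$ with the following property. If $0<\ell\le\frac14$ and $u(\cdot,t_0)\ge\ell$ on the ball of radius $\eps\ell^{-1/(2s\beta)}$ about $x_0$, then
$$u\ge\theta\quad\mbox{in }B_1(x_0)\times[t_0+C\ell^{-1/\beta},\infty).$$
\end{lemma}

\begin{proof}
Take $x_0=0$ and $t_0=0$. We first prove the lemma for one large value $\eps=\Lambda(\theta)$. Since $(-\Delta)^s\varphi<0$ on $\R^n\setminus B_1$, there are $c_1,C_1>0$ with
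$$(-\Delta)^s\varphi\le C_1\varphi^p-c_1\quad\mbox{in }B_1 .$$
Choose $\Lambda\ge2$ with $C_1\Lambda^{-2s}\le c_\theta$. Let $b(t)$ solve $b'=c_1\Lambda^{-2s}b^p$ with $b(0)=\ell$ until it reaches $\theta$, and keep it constant afterwards. This takes time at most $C\ell^{-1/\beta}$.

Set $r(t)=\Lambda b(t)^{-1/(2s\beta)}$ and $\underline u=b(t)\varphi(x/r(t))$. Since $r$ is nonincreasing, in $B_{r(t)}$ we have
$$\HH\underline u\le\Lambda^{-2s}b^p\,(c_1\varphi+C_1\varphi^p-c_1)\le c_\theta\underline u^p\le f(\underline u).$$
Outside this ball, $\HH\underline u\le0$. Hence $u\ge\underline u$, which proves the lemma for $\eps=\Lambda$.

For general $\eps$, let $q=1+\frac{2s}n$ and
$$W(t):=P_t\varphi+\mu\int_0^tP_{t-\sigma}\big[(P_\sigma\varphi)^q\big]\,d\sigma .$$
As $(P_\sigma\varphi)^{q-1}\le C/(1+\sigma)$, we have $W\le(1+C\mu\log(1+t))P_t\varphi\le2$ for small $\mu>0$. For $\sigma\ge1$, the integral of $(P_\sigma\varphi)^q$ over $B_{\sigma^{1/(2s)}}$ is at least $c/\sigma$. Integrating over $1\le\sigma\le t/2$ and using \eqref{ker} gives
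$$W(\cdot,t)\ge c\mu\,t^{-\frac n{2s}}\log t\quad\mbox{on }B_{t^{1/(2s)}},\qquad t\ge4 .$$
Moreover $\HH W=\mu(P_t\varphi)^q\le\mu W^p$. Put $\rho=\eps\ell^{-1/(2s\beta)}$ and fix $\mu\le c_{1/2}\eps^{2s}$ small. Then $\ell W(x/\rho,t/\rho^{2s})$ is a subsolution, and it lies below $u$.

At time $\rho^{2s}\Sigma$ we therefore have $u\ge\ell':=c\mu\ell\,\Sigma^{-n/(2s)}\log\Sigma$ on the ball of radius $r'=\rho\Sigma^{1/(2s)}$. Since $\beta\ge\frac n{2s}$,
$$(r')^{2s}(\ell')^{1/\beta}=\eps^{2s}\,\Sigma^{1-\frac n{2s\beta}}(c\mu\log\Sigma)^{1/\beta}\to\infty\quad\mbox{as }\Sigma\to\infty .$$
So the first case applies for some large $\Sigma$ independent of $\ell$.
\end{proof}

The rate in the next lemma is the acceleration rate of \cite{ZZ,BCL}.

\begin{lemma}\label{arr}
The function $T$ is finite. Uniformly in $x$, we have $u\to0$ as $\tau\to+\infty$ and $u\to1$ as $\tau\to-\infty$. For each $\tau_*$, the function $u$ is bounded away from $0$ on $\{\tau\le\tau_*\}$ and away from $1$ on $\{\tau\ge\tau_*\}$. There is $C_0$ such that, for all $x$ and all $R\ge1$,
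\begin{equation}\label{spread}
u\ge\tfrac12\quad\mbox{in }B_R(x)\times[T(x)+C_0R^{1/\gamma},\infty).
\end{equation}
In particular $|T(x)-T(y)|\le C_0\max\{1,|x-y|\}^{1/\gamma}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{har} and \ref{hair}, if $u(x,t)\ge\ell$, then $u\ge\theta$ in $B_1(x)\times[t+C_{\ell,\theta},\infty)$. This gives $T<\infty$. It also gives $T>-\infty$, since $u<1$, and it gives both limits. The bounds away from $0$ and $1$ follow from $u(x,T(x))=\frac12$ and Lemma \ref{har}, applied to $u$ and to $1-u$.

Suppose that $u(\cdot,t)\ge\frac12$ on $B_R(x)$ with $R\ge1$. Let $h=R^{1/\gamma}$, so that $h^{1/(2s)}\le R$. By Lemma \ref{avg},
$$u(\cdot,t+h)\ge chR^{-2s}=ch^{-\beta}\quad\mbox{on }B_{3R}(x).$$
Lemma \ref{hair}, applied at each point of $B_{2R}(x)$, gives $u\ge\frac12$ in $B_{2R}(x)\times[t+Ch,\infty)$. Summing over dyadic radii yields \eqref{spread}.
\end{proof}

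For $\eta\in(0,1)$ put $r_\eta(\tau):=(\eta\tau/C_0)^\gamma$. Whenever $r_\eta(\tau)\ge1$, Lemma \ref{arr} gives
\begin{equation}\label{loc}
|T(y)-T(x)|\le\eta\tau\quad\mbox{for }|y-x|\le r_\eta(\tau).
\end{equation}
Note also that $r_\eta(\tau)^{-2s}=C_\eta\tau^{-\beta-1}$.

We can now bound $u$ by the solution of the ODE, with the sharp constant.

\begin{lemma}\label{up}
Let $p>1$. Then $u\le C\tau^{-\beta}$ for $\tau>0$, and $u\le(\beta^\beta+o(1))\tau^{-\beta}$ uniformly as $\tau\to\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Fix $\bar\tau>0$ and let $m:=\sup_{\tau>0}\min\{\tau,\bar\tau\}u^{p-1}\le\bar\tau$. We bound $m$ independently of $\bar\tau$, so we may assume that $m$ is large.

Choose $(x,t)$ with $\tau'M^{p-1}\ge m/2$, where $M=u(x,t)$ and $\tau'=\min\{\tau(x,t),\bar\tau\}$. Then $\tau'\ge m/2$ is large. Put $r=r_{1/2}(\tau')$ and $h=M^{1-p}\le2\tau'/m$. By \eqref{loc}, in $B_r(x)\times(-\infty,t]$ we have $u^{p-1}\le4M^{p-1}$. Hence $f(u)\le C_2u/h$ there.

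For $0\le\sigma\le h$ consider
$$\bar w(y,t-h+\sigma):=e^{C_2\sigma/h}\Big[P_\sigma u(t-h)(y)+1-\varphi\Big(\frac{y-x}r\Big)+C\sigma r^{-2s}\Big].$$
For a suitable $C$ it satisfies $\HH\bar w\ge C_2\bar w/h$. It is also at least $1$ outside $B_r(x)$. By \eqref{kato}, $u\le\bar w$. At $(x,t)$ this gives
$$M\le CP_hu(t-h)(x)+Ch(\tau')^{-\beta-1}\le CP_hu(t-h)(x)+CMm^{-\beta-1}.$$
As $m$ is large, $P_hu(t-h)(x)\ge cM$. By \eqref{ker}, $u(\cdot,t)\ge cM$ on the ball of radius $h^{1/(2s)}=M^{-1/(2s\beta)}$ about $x$. Lemma \ref{hair} now gives $\tau(x,t)\le Ch\le2C\tau(x,t)/m$. Thus $m\le2C$, and the first assertion follows as $\bar\tau\to\infty$.

\smallskip\noindent\textbf{Step 2.} Let $\tau_j=\tau(x_j,t_j)\to\infty$ and fix $\eta\in(0,1)$. Define
$$v_j(y,t):=\tau_j^\beta\,u\big(x_j+\tau_j^{\frac1{2s}}y,\,T(x_j)+\tau_jt\big),\qquad\rho_j:=\tau_j^{-\frac1{2s}}r_\eta(\tau_j)\to\infty .$$
By Step 1 and \eqref{loc}, $v_j\le C(|t|-\eta)^{-\beta}$ in $B_{\rho_j}\times(-\infty,-\eta)$. Everywhere we have $v_j\le\tau_j^\beta=C_\eta\rho_j^{2s}$. In $B_{\rho_j/4}$, the function $\tilde v_j=\varphi(y/\rho_j)v_j$ satisfies
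$$\HH\tilde v_j=\tau_j^{\beta+1}f(\tau_j^{-\beta}\tilde v_j)+S_j,\qquad S_j(y,t)=c_{n,s}\int_{\R^n}\frac{(1-\varphi(z/\rho_j))\,v_j(z,t)}{|y-z|^{n+2s}}\,dz .$$
In that ball, $0\le S_j\le C_\eta$ and $|\nabla S_j|\le C_\eta/\rho_j$.

By the interior H\"older estimate recalled in the Appendix, a subsequence of $\tilde v_j$ converges locally uniformly in $\R^n\times(-\infty,-\eta)$ to some $v$ with $0\le v\le C(|t|-\eta)^{-\beta}$. We may also assume that $S_j(0,\cdot)$ converges weakly-$*$ to a bounded function $S\ge0$. Then $\HH v=v^p+S(t)$ in distributions, and hence in the sense of \eqref{duh}, because $v$ is bounded on compact time intervals.

Theorem \ref{TA} gives $\lim\tau_j^\beta u(x_j,t_j)=v(0,-1)\le\beta^\beta(1-\eta)^{-\beta}$ along the subsequence. Since $\eta$ and the sequence were arbitrary, the second assertion follows.
\end{proof}

\section{Estimates before the arrival time}\label{S4}

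For $0<|z|\le1$ we use the difference quotients
$$D_1g(x):=\frac{g(x)-g(x+z)}{|z|},\qquad D_2g(x):=\frac{2g(x)-g(x+z)-g(x-z)}{|z|^2}.$$
All constants will be independent of $z$. For $r\ge8$, split $G_\sigma=G'_\sigma+G''_\sigma$, where $G'_\sigma=\varphi(\cdot/r)G_\sigma$. By \eqref{ker}, for $k=1,2$,
\begin{equation}\label{split}
|D_kG''_\sigma|\le Cr^{-k}G_\sigma\quad(\sigma>0),\qquad|D_kG_h|\le Ch^{-\frac k{2s}}G_h\quad(h\ge1).
\end{equation}

In the rest of this section we assume the hypotheses of Theorem \ref{TB}. Suppose that $u\le\delta$ in $B_{r+1}(x)\times[t-h,t]$. By convexity, $D_kf(u)\le f'(u)D_ku$ in $B_r(x)\times[t-h,t]$. Apply $D_k$ to \eqref{duh}, letting it act on the kernel in the terms containing $G''$. By \eqref{split}, at the point $(x,t)$,
\begin{equation}\label{step}
D_ku\le G'_h*D_ku(t-h)+\int_0^hG'_\sigma*\big[f'(u)D_ku\big](t-\sigma)\,d\sigma+Cr^{-k}u .
\end{equation}
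If $h\ge1$, the first term on the right may be replaced by $Ch^{-k/(2s)}u$.

The next lemma shows that a difference quotient which decays faster than $\tau^{-\beta-1}$ is controlled by the distance to the invaded region.

\begin{lemma}\label{imp}
Let $k\in\{1,2\}$ and $\mu>\beta+1$. If $D_ku\le C\tau^{-\mu}$ for $\tau\ge1$, then $D_ku\le C\tau^{-k\gamma}u$ for $\tau\ge1$.
\end{lemma}

\begin{proof}
Let $\theta>0$ be small, to be fixed below. The constants $C$ in this proof do not depend on $\theta$ unless indicated. By Lemma \ref{up} and (F2), there is $\tau_1=\tau_1(\theta)\ge1$ such that $r_{\theta^2}(\tau_1)\ge16$ and, for $\tau\ge\tau_1$,
\begin{equation}\label{coef}
u\le\delta,\qquad0\le f'(u)\le\frac{\beta+1+\theta}\tau,\qquad uf'(u)\le f(u)+\frac{1+\theta}\tau\,u .
\end{equation}
For $\eps>0$ set
$$\omega:=\tau^{-k\gamma}u+\eps\tau^{-\mu},\qquad m:=\sup_{\tau\ge\tau_1}\frac{(D_ku)_+}{\omega}.$$
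By hypothesis, $m<\infty$. Where $1\le\tau\le2\tau_1$, we have $D_ku\le C_\theta\tau^{-k\gamma}u$ by Lemma \ref{arr}.

At a point with $\tau\ge2\tau_1$, use \eqref{step} with $h=\theta\tau$ and $r=\frac12r_{\theta^2}(\tau)$. By \eqref{loc},
$$\tau(y,t-\sigma)\ge(1-\theta^2)\tau+\sigma\quad\mbox{for }y\in B_{r+1}(x),\ 0\le\sigma\le h .$$
Put $I:=\int_0^hG'_\sigma*f(u)(t-\sigma)\,d\sigma$, evaluated at $x$. Since $P_\sigma u(t-\sigma)\le u(t)$, we have
$$\int_0^hG'_\sigma*u(t-\sigma)\,d\sigma\le\theta\tau u,\qquad I\le C\theta u,\qquad P_hu(t-h)\le u-I .$$
The first term in \eqref{step} is therefore at most
$$m\Big[(1-k\gamma\theta+C\theta^2)\,\tau^{-k\gamma}(u-I)+(1-\mu\theta+C\theta^2)\,\eps\tau^{-\mu}\Big].$$
By \eqref{coef}, the second term is at most
$$m\Big[\tau^{-k\gamma}\big(I+\theta u+C\theta^2u\big)+\big((\beta+1)\theta+C\theta^2\big)\eps\tau^{-\mu}\Big].$$
Let $d:=\min\{k\gamma-1,\ \mu-\beta-1\}$, which is positive. Adding the three terms and using $\theta I\le C\theta^2u$, we find
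$$D_ku\le(1-d\theta+C\theta^2)\,m\,\omega+C_\theta\,\omega .$$
Fix $\theta$ so small that $C\theta\le d/2$. Then $m$ is bounded independently of $\eps$ and $z$, and we let $\eps\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TB}]
The finiteness of $T$ and the upper bound on $u$ were proved in Section \ref{S3}.

\smallskip\noindent\textbf{Step 1.} We estimate second differences. Let $\omega:=\tau^{-\beta-1/s}+\eps$ and $m:=\sup_{\tau\ge\tau_1}(D_2u)_+/\omega$, with $\tau_1$ large. By Lemma \ref{glob}, $m$ is finite, and $D_2u\le C(\tau_1)\,\omega$ for $1\le\tau\le2\tau_1$.

For $\tau\ge2\tau_1$, use the second form of \eqref{step} with $h=\theta\tau$ and $r=\frac12r_{1/2}(\tau)$. In the relevant cylinder, $0\le f'(u)\le C/\tau$ and $\omega\le C\omega(x,t)$. Since $u\le C\tau^{-\beta}$ and $2\gamma>1/s$, we get
$$D_2u\le C_\theta\,\tau^{-\beta-1/s}+C\theta\,m\,\omega .$$
Fix $\theta$ with $C\theta\le\frac12$, and then $\tau_1\ge1/\theta$ large. This bounds $m$ independently of $\eps$. Hence $D_2u\le C\tau^{-\beta-1/s}$ for $\tau\ge1$. As $1/s>1$, Lemma \ref{imp} gives
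\begin{equation}\label{D2}
D_2u\le C\tau^{-2\gamma}u\quad\mbox{for }\tau\ge1 .
\end{equation}

\smallskip\noindent\textbf{Step 2.} We estimate the gradient. Let $\tau=\tau(x,t)$ be large and $r=r_{1/2}(\tau)$. By \eqref{D2} and \eqref{loc}, the function
$$y\mapsto u(y,t)+C\tau^{-\beta-2\gamma}|y-x|^2$$
is convex in $B_r(x)$, with values in $[0,C\tau^{-\beta}]$. So $u(\cdot,t)$ has Lipschitz constant at most $C\tau^{-\beta-\gamma}$ in $B_{r/2}(x)$. Together with Lemma \ref{glob}, this gives $D_1u\le C\tau^{-\beta-\gamma}$ for $\tau\ge1$. As $\gamma>1$, Lemma \ref{imp} applies again, and
\begin{equation}\label{D1}
|\nabla\log u|\le C\tau^{-\gamma}\quad\mbox{for }\tau\ge1 .
\end{equation}

\smallskip\noindent\textbf{Step 3.} We prove the lower bound on $u$. Let $\tau=\tau(x,t)$ be large, and take the barrier of Lemma \ref{bar},
$$\bar u(y,t')=\Psi\big(t+2\tau-t'-\eps\langle y-x\rangle^{1/\gamma}\big).$$
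We have $\bar u(x,T(x))=\Psi(\tau-\eps)<\frac12=u(x,T(x))$. So the inequality $u\le\bar u$ must fail at time $t-2\tau$. At that time, $\bar u\ge\Psi(4\tau)=c\tau^{-\beta}$ everywhere, and $\bar u\ge1$ outside $B_R(x)$, where $R=(4\tau/\eps)^\gamma$. Hence
$$u(y,t-2\tau)\ge c\tau^{-\beta}\quad\mbox{for some }y\in B_R(x).$$

\noindent\textbf{Case 1.} $T\ge t-\tau$ throughout $B_R(x)$. Then \eqref{D1} gives $u(\cdot,t-2\tau)\ge c\tau^{-\beta}$ on all of $B_R(x)$. Since $R\ge\tau^{1/(2s)}$, Lemma \ref{avg} yields $u(x,t)\ge c\tau^{-\beta}$.

\noindent\textbf{Case 2.} $T(y_0)<t-\tau$ for some $y_0\in B_R(x)$. By \eqref{spread}, $u(\cdot,t-\frac\tau2)\ge\frac12$ on the ball of radius $r_{1/2}(\tau)=cR$ about $y_0$. Lemma \ref{avg} yields $u(x,t)\ge c\tau R^{-2s}=c\tau^{-\beta}$.

\smallskip\noindent\textbf{Step 4.} We estimate the time derivative. Let $r=r_{1/2}(\tau)$. By \eqref{D1}, $u(\cdot,t)\le Cu(x,t)$ on $B_r(x)$. So \eqref{D2} gives
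$$2u(x,t)-u(x+y,t)-u(x-y,t)\le C\min\{|y|^2r^{-2},1\}\,u(x,t)\quad\mbox{for all }y\in\R^n,$$
the case $|y|\ge r$ being trivial. It follows that $(-\Delta)^su\le Cr^{-2s}u=C\tau^{-\beta-1}u$. By Step 3, for large $\tau$,
$$\partial_t\log u\ge cu^{p-1}-C\tau^{-\beta-1}\ge c\tau^{-1}.\qedhere$$
\end{proof}

\section{Classification of entire solutions}\label{S5}

We prove Theorem \ref{TC}(i) by the sliding method of Berestycki and Nirenberg \cite{BN}, with shifts in time as in Berestycki and Hamel \cite{BH}. The plan is to show that
$$w_\sigma(x,t):=u(x,t+\sigma)-u(x+e,t)\ge0\quad\mbox{for all }\sigma>0,\ |e|\le1 .$$
Long before the arrival time, this follows from the next lemma. Long after it, we use the monotonicity of $f$ near $1$. In between, the Harnack inequality lets us decrease $\sigma$.

\begin{lemma}\label{past}
Under the hypotheses of Theorem \ref{TC}(i), let $0<u<1$ and $\sigma_0\in(0,\frac12]$. There are $c,\tau_2>0$ such that
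$$u(x,t+\sigma)\ge\Big(1+\frac{c\sigma_0}\tau\Big)u(x+e,t)\quad\mbox{for }\tau\ge\tau_2,\ \ \sigma_0\le\sigma\le2\sigma_0,\ \ |e|\le1 .$$
\end{lemma}

\begin{proof}
If $p>1$, Theorem \ref{TB} gives
$$\log u(x,t+\sigma)-\log u(x+e,t)\ge c\sigma_0\tau^{-1}-C\tau^{-\gamma},$$
and the claim follows because $\gamma>1$.

Let $p=1$, so that $f(w)/w\to1$ as $w\to0$. Below, $o(1)$ refers to $\tau\to\infty$. By Lemmas \ref{har} and \ref{arr},
$$\vartheta:=\limsup_{\tau\to\infty}\ \sup_{|e|\le1}\frac{u(x+e,t)}{u(x,t)}\in[1,\infty).$$
Fix $h\ge1$ and $r\ge8$. Put $\lambda:=P_hu(t-h)(x)/u(x,t)$, which lies in $[e^{-Lh},1]$, where $L=\|f'\|_\infty$. Compare \eqref{duh} at $x+e$ and at $x$, using \eqref{split}. The initial terms have ratio at most $1+Ch^{-1/(2s)}$. The reaction terms with kernel $G'$ have ratio at most $\vartheta+o(1)$. Those with kernel $G''$ differ by at most $Cr^{-1}u(x,t)$. Hence
$$\frac{u(x+e,t)}{u(x,t)}\le\lambda\big(1+Ch^{-\frac1{2s}}\big)+(1-\lambda)\vartheta+\frac Cr+o(1).$$
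If $\vartheta>1$, choose $h$ with $Ch^{-1/(2s)}\le\frac{\vartheta-1}2$. Then $\vartheta\le\vartheta-e^{-Lh}\frac{\vartheta-1}2+\frac Cr$, which is false for large $r$. So $\vartheta=1$.

Thus $u(\cdot,t)=(1+o(1))u(x,t)$ on balls of any fixed radius about $x$. Since $u(t+\sigma)\ge P_\sigma u(t)$, on such balls we also have $u(\cdot,t+\sigma)\ge(1-o(1))u(x,t)$ for $0\le\sigma\le1$. Inserting this in \eqref{duh} gives
$$u(x,t+\sigma)\ge(1+\sigma-o(1))\,u(x,t)$$
uniformly for $0\le\sigma\le1$, and the claim follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TC}(i)]
We may assume that $0<u<1$. Fix $|e|\le1$ and $\sigma_0\in(0,\frac12]$, and recall that $|T(x+e)-T(x)|\le C_0$.

\smallskip\noindent\textbf{Step 1.} We treat the region long before arrival. Let $c_2:=\inf_{\tau\le\tau_2}u>0$. Write $\sigma\ge\sigma_0$ as $\sigma'+j\sigma_0$, with $\sigma'\in[\sigma_0,2\sigma_0)$ and an integer $j\ge0$. Repeated use of Lemma \ref{past} with $e=0$ gives
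$$u(x,t+\sigma)\ge\min\{u(x,t+\sigma'),\,c_2\}.$$
Choose $\tau_3\ge\tau_2$ such that $u(x+e,t)\le c_2/2$ for $\tau\ge\tau_3$. By Lemmas \ref{past} and \ref{arr}, for every $\sigma\ge\sigma_0$,
\begin{equation}\label{gap}
w_\sigma\ge0\ \mbox{ on }\{\tau\ge\tau_3\},\qquad\inf_{\tau=\tau_3}w_\sigma>0 .
\end{equation}

\smallskip\noindent\textbf{Step 2.} We treat the region long after arrival. Choose $\tau_4>0$ such that $u\ge1-\delta$ for $\tau\le-\tau_4$, and let $\mathcal M:=\{-\tau_4\le\tau\le\tau_3\}$. We claim that if $\sigma\ge\sigma_0$ and $w_\sigma\ge0$ on $\mathcal M$, then $w_\sigma\ge0$ everywhere.

Put $w=-w_\sigma$ and suppose that $m:=\sup w>0$. Wherever $w>0$, we have $\tau<-\tau_4$, and so $1-\delta\le u(x,t+\sigma)<u(x+e,t)$. Thus $\HH w\le0$ there, and \eqref{kato} gives $w_+(t)\le P_hw_+(t-h)$ for all $h>0$.

At a point where $w\ge m/2$, we have $u(x,t+\sigma)\le1-m/2$. Hence $\tau\ge-C_m$ there, by Lemma \ref{arr}. With $h=C_m+C_0$, the function $w_+(\cdot,t-h)$ vanishes on $B_1(x)$. So
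$$w(x,t)\le m\Big(1-\int_{B_1}G_h\Big)$$
at every such point, which contradicts the definition of $m$.

\smallskip\noindent\textbf{Step 3.} We slide. The set $\mathcal S:=\{\sigma\ge\sigma_0\mid w_\sigma\ge0\mbox{ everywhere}\}$ is closed. By Lemma \ref{arr}, on $\mathcal M$ the function $u(x+e,t)$ stays away from $1$, while $u(x,t+\sigma)\to1$ uniformly as $\sigma\to\infty$. By Step 2, $\mathcal S$ is therefore not empty.

If $\sigma\in\mathcal S$, then $w_\sigma$ is a nonnegative solution of $\HH w_\sigma=bw_\sigma$ with $|b|\le L$. By \eqref{gap} and Lemma \ref{har}, $\inf_{\mathcal M}w_\sigma>0$. Since $u$ is uniformly continuous, Step 2 shows that $\mathcal S$ is relatively open in $[\sigma_0,\infty)$. Hence $\mathcal S=[\sigma_0,\infty)$.

Letting $\sigma_0\to0$, we obtain $u(x,t)\ge u(x+e,t)$ for all $x$, $t$ and $|e|\le1$. So $u$ is independent of $x$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TC}(ii)]
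Here $p>1$ and $\gamma\le1$. Let $u$ solve the Cauchy problem with a smooth datum $0\le u_0(x_1)\le1$ that equals $0$ for $x_1\le0$ and $1$ for $x_1\ge1$. By Lemma \ref{bar}, $u\le\Psi(-t-\eps x_1)$. Hence
\begin{equation}\label{speed}
u(x,t)\ge\tfrac12\quad\Longrightarrow\quad x_1\ge-(t+C)/\eps .
\end{equation}
Suppose that all entire solutions are independent of $x$. We claim that, for all large $t$,
$$u(x,t)\ge\tfrac12\quad\Longrightarrow\quad u(x-2\eps^{-1}e_1,\,t+1)\ge\tfrac12 .$$
Otherwise a limit of translates of $u$ would be a solution of $U'=f(U)$ with $U(0)\ge\frac12\ge U(1)$, which is impossible. Since $u(t)\ge P_tu_0$, at every time there are points where $u\ge\frac12$. Iterating the claim from such a point contradicts \eqref{speed}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{CD}]
If $t_j\to\infty$ and $x_j\in\R^n$, then a subsequence of $u(x_j+\cdot,t_j+\cdot)$ converges locally uniformly, together with its time derivative, to a solution of \eqref{eq}. By Theorem \ref{TC}(i), the limit is independent of $x$ and solves $U'=f(U)$. The corollary follows by contradiction.
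\end{proof}

\section{Appendix}

We first recall the linear facts used above. For $k=1,2$,
\begin{equation}\label{ker}
G_t(x)\asymp t\,(t^{\frac1{2s}}+|x|)^{-n-2s},\qquad|\nabla^kG_t(x)|\le C(t^{\frac1{2s}}+|x|)^{-k}G_t(x).
\end{equation}
The first estimate is from \cite{BG}. The second follows from it and the identity $\nabla G_t^{(n)}=-2\pi x\,G_t^{(n+2)}$ between the radial kernels in dimensions $n$ and $n+2$; see \cite{BJ}.

A solution $0\le u\le1$ of $\HH u=f(u)$ for $t>0$ is classical, and $u$ and $\partial_tu$ are H\"older continuous uniformly on $\R^n\times[1,\infty)$ \cite[Section 2]{ZZ}. If $w$ is bounded on $\R^n\times(0,1)$ and $\HH w=F$ in $B_1\times(0,1)$, then a H\"older norm of $w$ on $B_{1/2}\times(\frac12,1)$ is at most $C(\|w\|_\infty+\|F\|_\infty)$ \cite{FR}.

All our comparison arguments use the following consequence of Kato's inequality. If $w$ is bounded and continuous, $\HH w$ is bounded, and $\HH w\le\lambda w$ on $\{w>0\}$ for a constant $\lambda\ge0$, then
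\begin{equation}\label{kato}
w_+(t+h)\le e^{\lambda h}P_hw_+(t).
\end{equation}
As before, $L=\|f'\|_\infty$.

\begin{lemma}\label{har}
Let $w\ge0$ be a bounded solution of $\HH w=bw$ in $\R^n\times\R$, with $|b|\le L$. Then
$$C^{-1}w(x,t)\le w(y,t+h)\le Cw(x,t)\quad\mbox{for }|x-y|\le1,\ 0\le h\le1 .$$
\end{lemma}

\begin{proof}
By comparison, $w(t+h)$ lies between $e^{-2L}P_{1+h}w(t-1)$ and $e^{2L}P_{1+h}w(t-1)$. By \eqref{ker}, $G_{1+h}(\cdot+z)\asymp G_1$ for $|z|\le1$.
\end{proof}

\begin{lemma}\label{glob}
If $p>1$, every solution of \eqref{eq} satisfies $|D_1u|\le C$ and $D_2u\le C$, uniformly in $0<|z|\le1$.
\end{lemma}

\begin{proof}
The function $F(w)=f(w)+Lw$ satisfies $0\le F'\le2L$ and $F''\ge-C$. With $h=1/(4L)$,
$$u(t)=e^{-Lh}P_hu(t-h)+\int_0^he^{-L\sigma}P_\sigma F(u(t-\sigma))\,d\sigma .$$
For fixed $z$, the numbers $m_1=\sup|D_1u|$ and $m_2=\sup(D_2u)_+$ are finite. Taylor's formula gives $D_2F(u)\le2Lm_2+Cm_1^2$. By \eqref{ker}, we obtain $m_1\le C+\frac12m_1$ and $m_2\le C+\frac12m_2+Cm_1^2$.
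\end{proof}

The last lemma gives a power-type barrier, of a kind also used in \cite{CGZ}. Let $p>1$, and choose $g_0>0$ such that $f(w)\le\frac\beta{2g_0}w^p$ on $[0,1]$. Let $\Psi$ be smooth and nonincreasing, with $\Psi=2$ on $(-\infty,0]$ and $\Psi(g)=(g/g_0)^{-\beta}$ for $g\ge g_0$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

\begin{lemma}\label{bar}
Let $\phi(x)=\langle x-x_0\rangle^{1/\gamma}$ if $\gamma>1$, and $\phi(x)=x_1$ if $\gamma\le1$. There is $\eps\in(0,1)$, independent of $x_0$ and $t_1$, such that
$$\bar u(x,t):=\Psi(t_1-t-\eps\phi(x))$$
satisfies $\HH\bar u\ge f(\bar u)$ wherever $\bar u<1$. Consequently, a solution $0\le u\le1$ of $\HH u=f(u)$ which lies below $\bar u$ at one time stays below it afterwards.
\end{lemma}

\begin{proof}
Let $\gamma_1=\max\{\gamma,1\}$, so that $2s\gamma_1\ge\beta+1>1$. The function $\phi$ has bounded second derivatives, and
$$|\phi(x+y)-\phi(x)|\le\min\{|y|,|y|^{1/\gamma_1}\}.$$
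In particular $(-\Delta)^s\phi$ is bounded.

Consider a point where $g:=t_1-t-\eps\phi(x)>g_0$, and put $d=\eps(\phi(x+y)-\phi(x))$. Treating the cases $|d|\le g/2$, $d<-g/2$ and $d>g/2$ separately, we find
$$\Psi(g-d)-\Psi(g)+\Psi'(g)d\le Cg^{-\beta-1}\min\{d^2,|d|\}+2\cdot\mathbf 1_{\{d>g/2\}}.$$
The inequality $d>g/2$ forces $|y|\ge(g/(2\eps))^{\gamma_1}$. Integrating against $|y|^{-n-2s}\,dy$ therefore gives
$$-(-\Delta)^s\bar u\le C\eps g^{-\beta-1}+C(\eps/g)^{2s\gamma_1}\le C\eps\,\bar u^p .$$
On the other hand, $\partial_t\bar u=\frac\beta{g_0}\bar u^p$. This proves the differential inequality for small $\eps$. The last assertion follows from \eqref{kato}, applied to $u-\bar u$.
\end{proof}

\end{document}
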